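\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=3.5cm, right=3.5cm, top=4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}
\newtheorem*{introthm}{Theorem \ref{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Hypersurfaces in Orthogonal Grassmannians]{A Short Proof of Rational Simple Connectedness for Hypersurfaces in Orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ghosh's theorem that a general hypersurface of low degree $d$ in the orthogonal Grassmannian $OG(k,n+1)$ is rationally simply connected. The proof uses one family of curves of degree $2k$ and one scroll, and it reaches all higher degrees in a single step. It applies when $n+1-6k-4\ge 2kd^2-\binom{d+1}{2}$, which includes the original range $n+1-8k-4\ge(3k-1)d^2-d$.
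\end{abstract}
\maketitle

\section{Introduction}

A complex variety is rationally connected if two general points of a smooth projective model can be joined by a rational curve. Graber, Harris and Starr showed that a proper family of such varieties over a smooth curve has a section. They deduced the following statement, which we use throughout.

\begin{thm}[{\cite[Corollary 1.3]{ghs}}]\label{ghs}
Let $Y\to B$ be a dominant morphism of irreducible complex varieties. If $B$ and the general fiber are rationally connected, then so is $Y$.
\end{thm}

Over a surface, one has to ask more of the fibers. Rational simple connectedness requires that suitable spaces of rational curves through two general points be rationally connected themselves, and that there be a sufficiently positive family of lines (Definition \ref{rss}). Versions of this property are used to find rational sections over surfaces \cite{djhs} and to approximate holomorphic maps by algebraic ones \cite{bw}. Up to variations in the definition, the known examples include:
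\begin{enumerate}
\item rational homogeneous spaces \cite{djhs} and smooth projective horospherical varieties \cite{zhu} of Picard number one;
\item general complete intersections of low degree in projective space \cite{starr,djs,deland};
\item general hypersurfaces of low degree in Grassmannians \cite{findley};
\item general hypersurfaces of low degree in orthogonal Grassmannians, by a theorem of Ghosh \cite[Theorem 6.14]{ghosh}.
\end{enumerate}
We give a simpler proof of the last result, in a larger range.

\begin{introthm}
Let $k,d\ge1$ and $n+1-6k-4\ge 2kd^2-\binom{d+1}{2}$. Then a general hypersurface $X\subset OG(k,n+1)$ of degree $d$ is rationally simply connected. In particular, this holds when $n+1-8k-4\ge(3k-1)d^2-d$.
\end{introthm}

The proof in \cite{ghosh} first bounds the dimension of the space of lines through every point of $X$. It then constructs $k+1$ scrolls and glues scrolls to obtain twistable curves of every degree $\ge k$. It passes from chains of lines to curves of degree $k+1$ by bend and break and the relative MRC quotient. Finally it invokes the induction theorem of de Jong and Starr \cite[Section 8]{djs}.

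We replace this by three steps. First, the curves of degree $2k$ through two general points can be written down, and they are fibered in smooth Fano complete intersections. Second, a count of monomials puts a general such curve $C$ on a scroll, as a section of self-intersection $1$. Third, we attach any number of lines of this scroll to $C$ and slide them along $C$, keeping $C$ fixed. This gives a free rational curve in the space of combs, on which the normal bundle of that space is ample. Rational connectedness in every degree $e\ge2k$ follows at once. Apart from Theorem \ref{ghs}, we need only the rational connectedness of Fano varieties and the basic theory of rational curves.

Several ingredients have precedents. The closest to the third step is Starr's induction \cite[Proposition 3.10]{starr}, which builds on \cite{hs}. It glues a very twisting family to a relatively very free family along a section, and we use the same blow-up and the same filtration of the tangent bundle. Our observation is that a \emph{constant} family suffices, so that the scroll is needed over one curve only. Deducing irreducibility and rational connectedness from a boundary stratum is a method of \cite{djs,djhs}. Our Fano fibration is modeled on the one for chains of lines in \cite[Section 8]{ghosh}. Writing down an equation with prescribed derivative along a scroll follows \cite[Section 7]{ghosh}, with a different scroll. Very twisting families are also obtained by smoothing reducible curves in \cite{starr}. Beyond its main theorem, \cite{ghosh} treats the degrees $k+1\le e<2k$ and the lines through special points; we neither need nor reprove those results.

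Sections \ref{secog} and \ref{seclines} concern lines, and Section \ref{secrss} contains the definitions. The three steps occupy Sections \ref{seccurves}, \ref{sectwist} and \ref{seccombs}, and Section \ref{secproof} combines them.

\section{Orthogonal Grassmannian}\label{secog}

We work over $\CC$, and varieties are irreducible. Let $V$ be a vector space of dimension $n+1$ with a non-degenerate symmetric bilinear form $Q$. Let $OG=OG(k,n+1)\subset\PP(\bigwedge^kV)$ be the variety of isotropic $k$-planes. The following is in force throughout.

\begin{hyp}\label{hyp}
We have $k,d\ge1$ and $n+1-6k-4\ge 2kd^2-\binom{d+1}{2}$.
\end{hyp}

Since $\binom{d+1}{2}\le d^2$, it implies
\begin{equation}\label{weak}
n\ge(2k-1)d^2+6k+3.
\end{equation}
Let $V_d$ be the space of forms of degree $d$ on $\bigwedge^kV$. As $OG$ is projectively normal, every hypersurface of degree $d$ is $X_F=OG\cap\{F=0\}$ for some $F\in V_d$. For general $F$ it is smooth, and its Picard group is generated by $\OO(1)$ by the Lefschetz theorem.

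A pointed line in $OG$ is an isotropic flag $S_{k-1}\subset S_k\subset S_{k+1}$. The marked point is $S_k$, and the line consists of the $k$-planes between $S_{k-1}$ and $S_{k+1}$. Let $\mc L\to OG$ be the space of pointed lines. Its fiber over $x$ is the product of $\PP(x^*)$ and the smooth quadric in $\PP(x^\perp/x)=\PP^{n-2k}$. Let $\mc N$ be the line bundle on $\mc L$ whose fiber is the tangent space of the line at its marked point. Then
\begin{equation}\label{tangent}
\begin{aligned}
T_{\mc L/OG}&=\Hom(S_{k-1},S_k/S_{k-1})\oplus\Hom(S_{k+1}/S_k,\,S_{k+1}^\perp/S_{k+1}),\\
\mc N&=\Hom(S_k/S_{k-1},\,S_{k+1}/S_k).
\end{aligned}
\end{equation}

\section{Lines in Hypersurfaces}\label{seclines}

\begin{thm}[\cite{campana,kmm}]\label{fano}
Smooth Fano varieties are rationally connected. In particular, so is a smooth complete intersection of positive dimension in $\PP^m$ whose degrees add up to at most $m$.
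\end{thm}

\begin{prop}\label{lines}
For general $X=X_F$ and general $x\in X$, the space of lines in $X$ through $x$ is smooth, irreducible and rationally connected, of dimension $n-k-d-2>0$.
\end{prop}

\begin{proof}
All lines through a general point are free \cite[II.3.11]{kol}, so the space is smooth. Project it to $\PP(x^*)$. Given a hyperplane $A\subset x$, choose a generator $\alpha$ of $\bigwedge^{k-1}A$, a vector $v\in x\setminus A$, and a complement $U$ of $x$ in $x^\perp$. For $u\in U$ write
$$F(\alpha\wedge(v+su))=\sum_{i=1}^d s^ig_i(u).$$
The fiber over $A$ is defined in $\PP(U)=\PP^{n-2k}$ by $Q(u,u)=g_1=\dots=g_d=0$. There are fewer than $n-2k$ equations, so every fiber is non-empty and connected. Hence the space of lines is connected, and therefore irreducible.

As $F$ runs over the forms vanishing at $x$, the $g_i$ run independently over all forms of degree $i$ on $U$. So for general $(F,x,A)$ the fiber is a smooth complete intersection. Its degrees add up to $2+\binom{d+1}{2}\le n-2k$, by \eqref{weak}. Now apply Theorems \ref{fano} and \ref{ghs}.
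\end{proof}

\section{Rational Simple Connectedness}\label{secrss}

An \emph{RC fibration} is a dominant morphism of varieties whose general fiber, or equivalently geometric generic fiber, is irreducible and rationally connected. Irreducibility of the general fiber is preserved under composition of dominant morphisms of varieties. So by Theorem \ref{ghs}, a composition of RC fibrations is an RC fibration.

A non-constant map from $\PP^1$ to a smooth variety is \emph{free} (resp.\ \emph{very free}) if the pullback of the tangent bundle is globally generated (resp.\ ample). For a bundle $E$ on $\PP^1$, these conditions mean $H^1(E(-1))=0$ and $H^1(E(-2))=0$ respectively, so both pass to extensions. We use three standard facts.

\begin{enumerate}
\item[(A)] A smooth projective variety in which two general points are joined by a chain of rational curves is rationally connected. If its dimension is positive, any two of its points then lie on a very free curve \cite[IV.3.9, IV.3.10]{kol}.
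\item[(B)] Two free curves in a smooth variety, glued at a point, deform to a map from $\PP^1$ \cite[II.7.6]{kol}.
\item[(C)] Let $X\subset\PP^m$ be smooth and projective, and let $ev_2:\mbar_{0,2}(X,e)\to X\times X$ be the evaluation map on the space of stable maps of degree $e$. Call a stable map $(C,p,q,g)$ \emph{regular} if $H^1(C,g^*T_X(-p-q))=0$. At a regular point, $\mbar_{0,2}(X,e)$ is smooth over the product of $X\times X$ and the stack of pointed nodal curves; see \cite[II.1.7]{kol} and \cite{fp}. Thus $ev_2$ is smooth there. In its fiber, the locus where some chosen nodes persist is locally smooth, and its normal space is the sum, over those nodes, of the tensor products of the tangent lines to the two branches. The same holds with further marked points.
\end{enumerate}

Let $Y\subset\mbar_{0,1}(X,1)$ be the open set of pointed free lines. The evaluation map $ev:Y\to X$ is smooth, and $T_{ev}$ denotes its relative tangent bundle. As before, $\mc N$ is the tangent line at the marked point, that is, the normal bundle of the marked section of the universal line. We follow \cite[Definitions 6.5 and 6.13]{ghosh}, adding the term ``positive lift''.

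\begin{defn}
A free curve $f:\PP^1\to X$ is \emph{twistable} (resp.\ \emph{very twistable}) if it has a lift $\zeta:\PP^1\to Y$ such that $\zeta^*T_{ev}$ is globally generated (resp.\ ample) and $\deg\zeta^*\mc N\ge0$. We call a lift \emph{positive} if $\zeta^*T_{ev}$ is globally generated and $\deg\zeta^*\mc N>0$.
\end{defn}

\begin{defn}\label{rss}
A smooth projective variety $X$ with Picard group $\mathbb Z\cdot\OO(1)$ is \emph{rationally simply connected} if:
\begin{enumerate}
\item the space of lines through a general point is smooth, irreducible and rationally connected;
\item for all large $e$, there is an irreducible component $M_{2,e}\subset\mbar_{0,2}(X,e)$ such that $ev_2:M_{2,e}\to X\times X$ is an RC fibration;
\item $X$ has a very twistable curve.
\end{enumerate}
\end{defn}

\begin{thm}\label{mainthm}
Under Assumption \ref{hyp}, a general hypersurface $X\subset OG$ of degree $d$ is rationally simply connected, and condition (2) holds for all $e\ge2k$. In particular, this is so when $n+1-8k-4\ge(3k-1)d^2-d$.
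\end{thm}

\section{Degree $2k$ Rational Curves}\label{seccurves}

Let $\mc H$ be the space of linearly independent tuples $v=(x_1,\dots,x_k,y_1,\dots,y_k,u_1,\dots,u_k)$ in $V$ such that the vectors
$$v_i(t)=x_i+tu_i+t^2y_i\qquad(1\le i\le k)$$
span an isotropic subspace for every $t$. Explicitly, for all $i,j$,
\begin{equation}\label{gram}
\begin{gathered}
Q(x_i,x_j)=Q(y_i,y_j)=0,\qquad Q(u_i,u_j)=-Q(x_i,y_j)-Q(x_j,y_i),\\
Q(x_i,u_j)=-Q(x_j,u_i),\qquad Q(y_i,u_j)=-Q(y_j,u_i).
\end{gathered}
\end{equation}
Put
$$\alpha(t)=v_1(t)\wedge\dots\wedge v_{k-1}(t)=\sum_{l=0}^{2k-2}\alpha_lt^l,\qquad f_v(t)=\alpha(t)\wedge v_k(t),$$
with $\alpha=1$ if $k=1$. The coefficients of each of these polynomials are linearly independent, because distinct powers of $t$ involve disjoint sets of wedge monomials. So $f_v:\PP^1\to OG$ is a rational normal curve of degree $2k$. It sends $0$ to $x=\langle x_1,\dots,x_k\rangle$ and $\infty$ to $y=\langle y_1,\dots,y_k\rangle$.

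Choose the entries of $v$ one at a time, in the order listed. Equations \eqref{gram} prescribe the pairing of each new vector with itself and with some of its predecessors. These conditions have independent differentials. They define a quadric in an affine subspace of codimension less than $3k$, from which we remove the span of the predecessors. By \eqref{weak} this quadric has dimension greater than $3k$ and its quadratic part has rank at least $3$, so it is irreducible and rational. Each step is therefore a smooth surjective RC fibration.

It follows that $\mc H$ is irreducible, as is the space $\mc B$ of tuples with $u_k$ omitted. Moreover $(x,y):\mc B\to OG\times OG$ is an RC fibration, since its non-empty fibers are towers of such quadrics over $GL_k\times GL_k$. Define
\begin{align*}
I&=\{(v,F)\in\mc H\times V_d: F(f_v(t))\equiv0\},\\
J&=\{(b,F)\in\mc B\times V_d: F(x)=F(y)=0\},\\
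K&=\{(x,y,F)\in OG\times OG\times V_d: x\ne y,\ F(x)=F(y)=0\}.
\end{align*}
Each is a vector bundle over an irreducible base; for $I$, this is because a rational normal curve of degree $2k$ imposes $2kd+1$ independent conditions. There are forgetful maps $I\to J\to K$, and the second is an RC fibration by the above.

\begin{lem}\label{lastvector}
The map $I\to J$ is an RC fibration.
\end{lem}

\begin{proof}
For general $v\in\mc H$, the form $Q$ is non-degenerate on the span of $v$ and on the span $V'$ of its first $3k-1$ entries. Indeed, these are open conditions, and they hold when $Q(x_i,y_i)=1$, $Q(u_i,u_i)=-2$ and all other pairings vanish.

Fix a general $b\in\mc B$ and put $U=V'^\perp$. By \eqref{gram}, the possible last vectors are $u_k=u'+u$ with $u\in U$ and $Q(u,u)=c$, where $u'\in V'$ and $c\ne0$ depend only on $b$. They form the part $z=1$ of the smooth quadric
$$\Gamma=\{Q(u,u)=cz^2\}\subset\PP(U\oplus\CC)=\PP^{n-3k+2}.$$
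We have $f_v(t)=\beta(t)+t\,\alpha(t)\wedge u$, where $\beta(t)=\sum_{l=0}^{2k}\beta_lt^l$ depends only on $b$ and has coefficients in $\bigwedge^kV'$. For $F\in V_d$ write
$$F(f_v(t))=\sum_{j=0}^{2kd}G_j(u)\,t^j.$$
Terms of degree $i$ in $u$ occur only for $i\le j\le2kd-i$. So $G_j$ has degree at most
$$d_j=\min(j,\ d,\ 2kd-j).$$
Let $G_j(u,z)$ be its homogenization of degree $d_j$.

We claim that at each point of $\Gamma$ the linear map $V_d\to\CC^{2kd+1}$, $F\mapsto(G_j(u,z))_j$, is surjective. For $z=1$ this holds because $f_v$ is a rational normal curve. For $z=0$ we have $u\ne0$, so the vectors
$$\eta_0=\beta_0,\qquad\eta_l=\alpha_{l-1}\wedge u\quad(0<l<2k),\qquad\eta_{2k}=\beta_{2k}$$
are linearly independent. Now $G_j(u,0)$ is the coefficient of $t^j$ in
$$F(\eta_0+t\eta_1),\qquad F\Big(\sum_{0<l<2k}t^l\eta_l\Big),\qquad F(t^{2k-1}\eta_{2k-1}+t^{2k}\eta_{2k})$$
for $j<d$, for $d\le j\le2kd-d$, and for $j>2kd-d$ respectively. Take linear forms $\xi_l$ dual to the $\eta_l$. For $0\le l<2k$ and $0\le i\le d$, the monomial $\xi_l^{d-i}\xi_{l+1}^i$ maps to the unit vector of index $ld+i$. This proves the claim.

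The conditions $G_0=G_{2kd}=0$ say that $F(x)=F(y)=0$. Hence the forms vanishing at $x$ and $y$ generate the bundle $\bigoplus_{0<j<2kd}\OO_\Gamma(d_j)$. For a general such form, Bertini's theorem shows that the $G_j$ cut out in $\Gamma$ a smooth complete intersection, transverse to $\{z=0\}$. Its degrees in $\PP^{n-3k+2}$ add up to
$$2+\sum_jd_j=2+(2k-1)d^2<n-3k+2,$$
by \eqref{weak}. So it has positive dimension and is rationally connected by Theorem \ref{fano}. Its dense open subset $z\ne0$ is the fiber of $I\to J$.
\end{proof}

\begin{prop}\label{handles}
For general $X=X_F$, the pointed curves $(f_v;0,\infty)$ with $(v,F)\in I$ form an irreducible open subset $H\subset\mbar_{0,2}(X,2k)$. The map $ev_2:H\to X\times X$ is an RC fibration, and a general member of $H$ is very free.
\end{prop}

\begin{proof}
A stable map $f$ lies in $H$ exactly when its domain is smooth, $f^*S_k\cong\OO(-2)^k$, and $V^*\to H^0(f^*S_k^*)$ is surjective. These are open conditions.

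The composition $I\to K$ is an RC fibration, and the fiber $K_F$ is $X\times X$ minus the diagonal. So for general $F$, the fiber $I_F$ is irreducible and $I_F\to X\times X$ is an RC fibration. Both properties pass to its image $H$. Finally, by generic smoothness, $H^0(f^*T_X)\to T_xX\oplus T_yX$ is surjective for general $f\in H$. Hence $f^*T_X$ is ample.
\end{proof}

\section{Twistable Curves}\label{sectwist}

\begin{prop}\label{scroll}
For general $X=X_F$, a general member of $H$ has a positive lift.
\end{prop}

\begin{proof}
\emph{Reduction to one example.} Let $\mc X=\{(x,F):F(x)=0\}\subset OG\times V_d$. Let $\mc E$ be the bundle on $\mc L$ with fiber $H^0(\ell,\OO_\ell(d)(-x))$ at $(\ell,x)$. The pointed lines on the hypersurfaces $X_F$ form the zero scheme of a section of $\mc E$ on $\mc L\times_{OG}\mc X$. Along this zero scheme the section has a vertical derivative
$$\delta_F:T_{\mc L/OG}\to\mc E.$$
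Let $\mc Y$ be the open part of the zero scheme where $\delta_F$ is surjective. Then $\mc Y\to\mc X$ is smooth, with relative tangent bundle $T=\ker\delta_F$. If $X_F$ is smooth, $\delta_F$ is the natural map $H^0(N_{\ell/OG}(-x))\to H^0(\OO_\ell(d)(-x))$, whose cokernel is $H^1(N_{\ell/X_F}(-x))$. In that case the fiber of $\mc Y$ over $F$ is $Y$, and $T$ restricts to $T_{ev}$.

It suffices to find one $(v,F)\in I$, with $X_F$ possibly singular, and a lift $\zeta:\PP^1\to\mc Y$ of $(f_v,F)$ such that
\begin{equation}\label{goal}
H^1(\zeta^*T(-1))=0,\qquad\deg\zeta^*\mc N=1.
\end{equation}
Indeed, the obstruction group $H^1(\zeta^*T)$ then vanishes, so the scheme of lifts is smooth over $I$ at $\zeta$. The conditions \eqref{goal} are open and $I$ is irreducible, so a general point of $I$ has such a lift.

\emph{The scroll.} Take an isotropic subspace $W\subset V$ of dimension $3k+2$, with basis $x_i,y_i,u_i$ $(1\le i\le k)$ and $w_0,w_1$. The first $3k$ vectors give a point $v\in\mc H$. Put $w(t)=w_0+tw_1$, and define $\zeta:\PP^1\to\mc L$ by the flag
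$$\langle v_1(t),\dots,v_{k-1}(t)\rangle\subset\langle v_1(t),\dots,v_k(t)\rangle\subset\langle v_1(t),\dots,v_k(t),w(t)\rangle.$$
On $\PP^1$ we have $S_{k-1}=\OO(-2)^{k-1}$, $S_k/S_{k-1}=\OO(-2)$ and $S_{k+1}/S_k=\OO(-1)$. By \eqref{tangent},
$$\zeta^*\mc N=\OO(1),\qquad\zeta^*T_{\mc L/OG}(-1)=\OO(-1)^{k-1}\oplus S_{k+1}^\perp/S_{k+1}.$$
The bundle $S_{k+1}^\perp$ is the kernel of $V\otimes\OO\to S_{k+1}^*$. This map is surjective on global sections, because our $3k+2$ vectors are independent. So $H^1(S_{k+1}^\perp)=0$, and therefore
\begin{equation}\label{ambient}
H^1(\zeta^*T_{\mc L/OG}(-1))=0.
\end{equation}
Parametrize the line $\zeta(t)$ by $s\mapsto\alpha(t)\wedge(v_k(t)+sw(t))$. Expanding in powers of $s$ gives $\zeta^*\mc E=\bigoplus_{i=1}^d\OO(2kd-i)$. Thus $\zeta^*\mc E(-1)$ is globally generated, and its sections have as a basis the $2kd^2-\binom{d+1}{2}$ monomials
\begin{equation}\label{monomials}
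s^it^j,\qquad 1\le i\le d,\quad 0\le j\le 2kd-i-1.
\end{equation}

\emph{The equation.} Let $U$ be a complement of $W$ in $W^\perp$. It has dimension $n+1-6k-4$. So by Assumption \ref{hyp} there are independent linear forms $\lambda_{ij}\in U^*$, one for each monomial \eqref{monomials}. A vector $u\in U$ gives a section of $S_{k+1}^\perp/S_{k+1}\subset\zeta^*T_{\mc L/OG}(-1)$. If $F$ vanishes on all the lines $\zeta(t)$, then $\delta_F$ sends this section to the coefficient of $\varepsilon$ in $F(\Phi)$, where
$$\Phi=\alpha(t)\wedge\big(v_k(t)+sw(t)+\varepsilon su\big).$$
The coefficients of $\alpha\wedge v_k$, of $\alpha\wedge w$, and of $\alpha\wedge u$ for $u$ in a basis of $U$, are jointly independent. Hence each of
$$t^j\ \ (0\le j\le2k),\qquad st^j\ \ (0\le j\le2k-1),\qquad\varepsilon\lambda(u)st^j\ \ (0\le j\le2k-2,\ \lambda\in U^*)$$
is the value at $\Phi$ of a linear form on $\bigwedge^kV$. Multiply $d-i$ forms of the first kind, $i-1$ of the second and one of the third. Since
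$$2k(d-i)+(2k-1)(i-1)+(2k-2)=2kd-i-1,$$
this gives, for each monomial \eqref{monomials}, a form $F_{ij}\in V_d$ with $F_{ij}(\Phi)=\varepsilon\lambda_{ij}(u)s^it^j$.

Let $F=\sum F_{ij}$. It vanishes on all the lines $\zeta(t)$, so $(v,F)\in I$. As the $\lambda_{ij}$ are independent, the map
$$\delta_F:\zeta^*T_{\mc L/OG}(-1)\to\zeta^*\mc E(-1)$$
is surjective on global sections. Its target is globally generated, so it is a surjection of bundles, and $\zeta$ lands in $\mc Y$. The long exact sequence and \eqref{ambient} now give \eqref{goal}.
\end{proof}

\begin{cor}\label{verytwistable}
A general $X=X_F$ has a very twistable curve.
\end{cor}

\begin{proof}
Let $\zeta$ be a positive lift of a general $f\in H$. The point $f(0)$ is general. So by Proposition \ref{lines} and (A), the fiber of $ev$ over it contains a very free curve $R$ through $\zeta(0)$. Put $\zeta_m(t)=\zeta(t^m)$, and glue $R$ to $\zeta_m$ at $t=0$ to obtain a map from a nodal curve $D$ to $Y$. For large $m$ we have $\deg\mc N|_D\ge0$.

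Both components are free in $Y$, since $T_{ev}$ and $ev^*T_X$ are globally generated on each. By (B), the map deforms to some $\zeta':\PP^1\to Y$, and $\deg\zeta'^*\mc N\ge0$. Take smooth points $p,q\in D$, with $p$ on the first component and $q$ on $R$. The sequence
$$0\to T_{ev}|_R(-2)\to T_{ev}|_D(-p-q)\to\zeta_m^*T_{ev}(-1)\to0$$
gives $H^1(T_{ev}|_D(-p-q))=0$. In the same way, $H^1(ev^*T_X|_D(-p))=0$. By semicontinuity, for a general smoothing $\zeta'^*T_{ev}$ is ample and $ev\circ\zeta'$ is free.
\end{proof}

\section{Combs of Lines}\label{seccombs}

Nothing in this section is specific to $OG$.

\begin{lem}\label{normal}
Let $\mu:Z\to M$ be an unramified morphism of smooth quasi-projective varieties, with normal bundle $N=\mu^*T_M/T_Z$. Suppose that $Z$ is rationally connected, and that there is a map $\gamma:\PP^1\to Z$ with $\gamma^*T_Z$ globally generated and $\gamma^*N$ ample. Then $M$ is rationally connected.
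\end{lem}

\begin{proof}
Put $g=\mu\circ\gamma$. The bundle $g^*T_M$ is globally generated. So the scheme of pairs $(z,g')\in Z\times\Hom(\PP^1,M)$ with $g'(0)=\mu(z)$ is smooth at $(\gamma(0),g)$. Its tangent space there consists of the sections of $g^*T_M$ whose image in $\gamma^*N$ vanishes at $0$.

These sections span the fiber of $g^*T_M$ at $\infty$. Indeed, $\gamma^*T_Z$ and $\gamma^*N(-1)$ are globally generated, and sections of $\gamma^*N$ lift because $H^1(\gamma^*T_Z)=0$. Hence $(z,g')\mapsto g'(\infty)$ is dominant, and a general point of $M$ is joined to $\mu(Z)$ by a rational curve.

In a smooth projective compactification of $M$, the closure of $\mu(Z)$ is the image of a smooth projective model of $Z$. By (A), any two of its points are joined by a rational curve. So two general points of $M$ are joined by a chain of rational curves in the compactification, and (A) applies again.
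\end{proof}

\begin{prop}\label{combs}
Let $X\subset\PP^m$ be a smooth projective variety whose lines through a general point form a rationally connected variety. Let $H\subset\mbar_{0,2}(X,e_0)$ be an irreducible open set of embedded smooth very free curves, each with a positive lift. Suppose that $ev_2:H\to X\times X$ is an RC fibration. Then for every $e\ge e_0$, there is an irreducible component $M_{2,e}\subset\mbar_{0,2}(X,e)$ such that $ev_2:M_{2,e}\to X\times X$ is an RC fibration.
\end{prop}

\begin{proof}
For $e=e_0$ take the closure of $H$. Now let $r=e-e_0\ge1$.

\emph{The space of combs.} Let $H_i\subset\mbar_{0,2+i}(X,e_0)$ be the preimage of $H=H_0$, with marked points $p,q,c_1,\dots,c_i$. The map $H_i\to H_{i-1}$ is the universal curve, so it is flat with general fiber $\PP^1$. Using evaluation at $c_1,\dots,c_r$, set
$$Z=H_r\times_{X^r}Y^r.$$
The map $Z\to H_r$ is smooth, and its general fiber is a product of spaces of lines through general points. So $Z$ is irreducible and $Z\to X\times X$ is an RC fibration.

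Attaching the $i$-th line at $c_i$ defines a morphism $\mu:Z\to\mbar_{0,2}(X,e)$. The resulting stable maps are regular. Indeed, members of $H$ are regular, and neither inserting contracted components nor attaching free lines changes the relevant $H^1$. Remove from $Z$ the proper closed subset where the glued map has non-trivial automorphisms. The regular stable maps without automorphisms form a smooth open subscheme of $\mbar_{0,2}(X,e)$. Let $M$ be its connected component containing $\mu(Z)$, and let $M_{2,e}$ be the closure of $M$.

Since $M$ is normal, $ev_2$ factors as $M\to B\to X\times X$, where the first map is dominant with irreducible general fiber and the second is finite. The variety $Z$ dominates $X\times X$, hence also $B$. As $Z\to X\times X$ has irreducible general fiber, $B\to X\times X$ has degree one. So $M\to X\times X$ has irreducible general fiber.

Fix a general pair $(x,y)$, and denote fibers over it by a subscript. By (C), the map $\mu:Z_{x,y}\to M_{x,y}$ is an unramified morphism of smooth varieties, with normal bundle
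$$N=\bigoplus_{i=1}^rT_i\otimes\mc N_i.$$
Here $T_i$ is the tangent line at $c_i$ to the curve parametrized by $H_r$, and $\mc N_i$ is the pullback of $\mc N$ from the $i$-th factor $Y$. The variety $Z_{x,y}$ is rationally connected. It remains to find a curve $\gamma$ as in Lemma \ref{normal}.

\emph{Sliding the lines.} Choose $f:\PP^1\to X$ in $H$ with $f(0)=x$ and $f(\infty)=y$, and a positive lift $\zeta$ of $f$. Let $\Sigma$ be the blow-up of $\PP^1_\tau\times\PP^1_t$ at $(0,0)$ and $(\infty,\infty)$, and map it to $X$ by $f(t)$. The strict transforms of
$$p:\ t=0,\qquad q:\ t=\infty,\qquad c_i:\ t=i\tau\quad(i=1,\dots,r)$$
are disjoint sections of $\Sigma\to\PP^1_\tau$. They make it a family of stable maps in $H_r$. Each $c_i$ has self-intersection $2-2=0$. Attaching the line $\zeta(i\tau)$ at $c_i(\tau)$ defines
$$\gamma:\PP^1_\tau\to Z_{x,y}.$$
None of these combs has a non-trivial automorphism. This is clear for $\tau\ne0,\infty$. For $\tau=0,\infty$, an automorphism rescales the coordinate $t/\tau$ on the exceptional curve and preserves the set $\{1,\dots,r\}$, so it is the identity.

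Every map in the tower
$$Z_{x,y}\to(H_r)_{x,y}\to\dots\to(H_1)_{x,y}\to H_{x,y}$$
is smooth along the image of $\gamma$. So $\gamma^*T_{Z_{x,y}}$ has a filtration with the following quotients:
\begin{enumerate}
\item $(\zeta^*T_{ev})^{\oplus r}$, from the first map;
\item the normal bundle $\OO$ of $c_i$ in $\Sigma$, from $H_i\to H_{i-1}$ for $2\le i\le r$;
\item the normal bundle $\OO(2)$ of the diagonal in $\PP^1\times\PP^1$, from $H_1\to H$;
\item a trivial bundle, because the image of $\gamma$ in $H_{x,y}$ is the point $f$.
\end{enumerate}
All of these are globally generated, hence so is $\gamma^*T_{Z_{x,y}}$. Finally,
$$\deg\gamma^*(T_i\otimes\mc N_i)=c_i^2+\deg\zeta^*\mc N=\deg\zeta^*\mc N>0,$$
so $\gamma^*N$ is ample. By Lemma \ref{normal}, $M_{x,y}$ is rationally connected. It is dense in the corresponding fiber of $M_{2,e}$, since $(x,y)$ is general.
\end{proof}

\section{Proof of Main Theorem}\label{secproof}

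\begin{proof}[Proof of Theorem \ref{mainthm}]
Conditions (1) and (3) of Definition \ref{rss} are Proposition \ref{lines} and Corollary \ref{verytwistable}. By Propositions \ref{handles} and \ref{scroll}, a dense open subset of $H$ satisfies the hypotheses of Proposition \ref{combs} with $e_0=2k$. This gives condition (2) for all $e\ge2k$. Proposition \ref{combs} imposes no further generality condition on $X$, so one Zariski open set of hypersurfaces works for every $e$.

Finally, the inequality $n+1-8k-4\ge(3k-1)d^2-d$ implies Assumption \ref{hyp}, because
\[\big((3k-1)d^2-d+8k\big)-\Big(2kd^2-\binom{d+1}{2}+6k\Big)=(k-1)d^2+\binom d2+2k>0.\qedhere\]
\end{proof}

\begin{rem}
Although Definition \ref{rss} does not require it, our $M_{2,e}$ are the components used in \cite{djs,ghosh}, namely those containing trees of free lines. The lines through a general point of $X$ sweep out a cone of dimension $n-k-d-1\ge2k$, so $X$ contains a chain of $2k$ free lines spanning a $\PP^{2k}$. The nodal curves of genus $0$ and degree $2k$ in $OG$ that span a $\PP^{2k}$ form an irreducible family, because $\mbar_{0,0}(OG,2k)$ is irreducible \cite{kp}. Each imposes $2kd+1$ independent conditions on $F$. So the pairs consisting of such a curve and a form vanishing on it form an irreducible variety, in which the pairs coming from $I$ are dense. For general $F$, the chain is therefore a limit of members of $H$. Attaching $e-2k$ free lines gives a tree of free lines in $M_{2,e}$.
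\end{rem}

\end{document}
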